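\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}^2_\nu}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Ber}{\widetilde{B}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Tr}{\operatorname{Tr}}
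\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tOp}{\widetilde{\operatorname{Op}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tens}[2]{#1\otimes\overline{#2}}

\title[Toeplitz approximation in Schatten classes]{Toeplitz Approximation in the Schatten Classes of Bergman Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Schatten classes in which Su\'arez's approximation $T_{\Ber_\alpha(S)}\to S$ holds, for every weighted Bergman space of an irreducible bounded symmetric domain. On the unit ball it holds for all $S\in\cS^p$ if and only if $1<p<\infty$. In rank at least two it holds for all $S\in\cS^p$ if and only if $p=2$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Werner's quantum harmonic analysis (QHA) \cite{W84} treats Toeplitz operators and Berezin transforms as convolutions. On the Fock space, this reduces approximation by Toeplitz operators to an argument with approximate identities \cite{F20}. Dawson, Dewage, Mitkovski and \'Olafsson \cite{DDMO24} developed QHA on the Bergman space of the unit ball $\B^n$, and the theory was extended to bounded symmetric domains in \cite{DDO26}. The central question of \cite{DDMO24} concerns Su\'arez's $\alpha$-Berezin transform $\Ber_\alpha$ \cite{S04,BHV14}: for which operators $S$, and in which norms, do the Toeplitz operators
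\[
Q_\alpha S:=T_{\Ber_\alpha(S)}
\]
converge to $S$ as $\alpha\to\infty$? In the Fock space the analogous operators are averages of translates of $S$. In a Bergman space no such description is available for general $S$.

Convergence in operator norm is known for Toeplitz operators \cite{S04,S07} and for radial elements of the Toeplitz algebra \cite{S05,BHV14}. In the Schatten class $\cS^p$ it is proved in \cite[Section 6]{DDMO24} for radial operators and for convolutions of functions on the ball with operators; see also \cite{DDO26}. Su\'arez conjectured that convergence holds on the whole Toeplitz algebra, in which Toeplitz operators are dense by Xia's theorem \cite{X15}. Mitkovski and Ouyang \cite{MO26} recently disproved this by a compact operator on the unweighted Bergman space of the disc. By duality, convergence then fails in the trace class of that space as well.

We settle the question for all Schatten classes, all weights and all irreducible bounded symmetric domains. Theorem~\ref{theo:main} states that
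\[
\|Q_\alpha S-S\|_p\to0\ \text{ for all }S\in\cS^p
\quad\Longleftrightarrow\quad
\begin{cases}1<p<\infty&\text{on the unit ball},\\ p=2&\text{in rank at least two}.\end{cases}
\]
Thus, on the ball, Su\'arez's approximation fails only at the two ends of the Schatten scale. In higher rank it fails as soon as one leaves the Hilbert--Schmidt class.

For the ball, we write $Q_\alpha$ as a singular integral of a family of operators that behave like imaginary powers of the invariant Laplacian. We estimate this integral with the vector-valued Hilbert transform, in the manner of Dore and Venni \cite{DV87}. Two facts make this possible. One is a Mikhlin theorem for Schur multipliers $F(1-\ip zw)$. It is a non-isotropic relative of the Euclidean theorem of Conde-Alonso, Gonz\'alez-P\'erez, Parcet and Tablate \cite{CGPT23}, and we derive it from noncommutative martingale inequalities. The other is the classical bound for Cartan's angular invariant, which supplies the cancellation needed for the integral to converge.

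In higher rank, a scaling limit of $Q_\alpha$ produces averages along lines in the plane, and Fefferman's argument with Besicovitch sets \cite{Fe71} applies. Obstructions to approximation in $\cS^p$ coming from higher rank were discovered, for large $p$, by Lafforgue and de la Salle \cite{LS11}. Fefferman's theorem was brought to bear on idempotent Schur multipliers by Parcet, de la Salle and Tablate \cite{PST25}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:QHA} reduces the problem to uniform bounds for $Q_\alpha$. These bounds are proved for the ball in Section~\ref{sec:ball} and disproved in the remaining cases in Section~\ref{sec:div}. Section~\ref{sec:main} contains the main theorem and its consequences. The multiplier theorem is proved in Appendix~\ref{sec:schur}, and Appendix~\ref{sec:table} lists the notation.

\section{Preliminaries}\label{sec:prelim}

Let $D\subset\C^n$ be an irreducible bounded symmetric domain in its Harish-Chandra realization, with rank $r$, genus $\gamma$ and Jordan triple determinant $h(z,w)$; see \cite{FK90}. Write $h(z)=h(z,z)$. The domains of rank one are the balls $\B^n$, for which $\gamma=n+1$ and $h(z,w)=1-\ip zw$.

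Let $dv$ be normalized Lebesgue measure and let $d\lambda=h^{-\gamma}dv$ be the invariant measure. Throughout, $\nu>\gamma-1$ is fixed and $dv_\nu=c_\nu h^\nu d\lambda$ is a probability measure. The constant $c_\nu$ is a polynomial in $\nu$, equal to $\Gamma(\nu)/(n!\,\Gamma(\nu-n))$ for the ball. The \textit{weighted Bergman space} $\cA$ consists of the holomorphic functions in $L^2(v_\nu)$. The unweighted space corresponds to $\nu=\gamma$. The reproducing kernel is $K_w(z)=h(z,w)^{-\nu}$, and we put $k_w=K_w/\|K_w\|$. The Bergman projection is denoted by $P$.

We write $\cS^p$ for the Schatten classes of $\cA$, with the convention that $\cS^\infty$ is the space of \textit{compact} operators. The norm of a linear map $Q$ on $\cS^p$ is $\|Q\|_{p\to p}$. An operator $S\in\cS^2$ is identified with the integral operator $SP$ on $L^2(v_\nu)$, whose kernel is $S(z,w)=\ip{SK_w}{K_z}$. Toeplitz operators and the Berezin transform are given by
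\[
T_a=c_\nu\int_Da(z)\,\tens{k_z}{k_z}\,d\lambda(z),\qquad B(S)(z)=\ip{Sk_z}{k_z}=h(z)^\nu S(z,z).
\]
The map $B$ is injective on bounded operators. By the Hahn--Banach theorem, $\{T_a\mid a\in C_c(D)\}$ is therefore dense in $\cS^1$, and hence in every $\cS^p$.

\subsection{The discrete series representation}
Let $G$ be the universal cover of the identity component of $\operatorname{Aut}(D)$, with Lie algebra $\fg$. Let $\pi$ be the holomorphic discrete series representation of $G$ on $\cA$. The vector $\pi(g)\one$ is a unimodular multiple of $k_{g\cdot0}$, so
\begin{equation}\label{eq:decay}
|\ip{\pi(g)\one}{\one}|=h(g\cdot0)^{\nu/2}\longrightarrow0\quad\text{as }\|\Ad(g)\|\to\infty .
\end{equation}
The group acts on functions by left translation and on operators by $S\mapsto\pi(g)S\pi(g)^*$.

\subsection{Convolutions with radial functions}
Through the Helgason--Fourier transform, a bounded Weyl-invariant function $m$ on $\R^r$ defines an operator $\Op(m)$ on $L^2(D,\lambda)$. These operators commute with each other and with $G$. For $\operatorname{Re}s>\gamma-1$, convolution with the integrable radial function $c_sh^s$ is the operator
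\[
B_sa(z)=c_s\int_Da(x)\Big(\frac{h(z)h(x)}{|h(z,x)|^2}\Big)^s\,d\lambda(x).
\]
In particular $B(T_a)=B_\nu a$. By \cite{UU94} and analytic continuation in $s$, we have $B_s=\Op(b_s)$, where
\begin{equation}\label{eq:UU}
b_s(\xi)=\prod_{j=1}^r\frac{\Gamma(s-\frac{\gamma-1}2+i\xi_j)\,\Gamma(s-\frac{\gamma-1}2-i\xi_j)}{\Gamma(s-\frac{\gamma-1}2+\rho_j)\,\Gamma(s-\frac{\gamma-1}2-\rho_j)} .
\end{equation}
Here $\rho$ is the half sum of the positive restricted roots, and $\rho=n/2$ for the ball. We normalize the invariant Laplacian $\Delta$ so that its symbol is $-|\xi|^2-|\rho|^2$. It is the Casimir operator for a positive multiple $\beta$ of the Killing form.

\begin{lemma}\label{lem:heat}
As $\mu\to\infty$, we have $B_\mu-e^{\Delta/\mu}\to0$ in the operator norm of $L^2(D,\lambda)$.
\end{lemma}

\begin{proof}
By \eqref{eq:UU} and the product formula for $\Gamma$,
\[
b_\mu(\xi)=b_\mu(0)\prod_{j=1}^rf_\mu(\xi_j^2/\mu),\qquad f_\mu(y)=\prod_{l\ge0}\Big(1+\frac{\mu y}{(\mu-\frac{\gamma-1}2+l)^2}\Big)^{-1},
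\]
and $b_\mu(0)\to1$. The functions $f_\mu$ are positive and decreasing, and they converge pointwise to $e^{-y}$. Hence they converge uniformly on $[0,\infty)$.
\end{proof}

\subsection{Schur multipliers}
If $S$ is a matrix or a Hilbert--Schmidt integral operator and $m$ is a bounded function of two variables, then $m\circ S$ denotes the operator with kernel $m(z,w)S(z,w)$. The following result is proved in Appendix~\ref{sec:schur}.

\begin{proposition}\label{prop:mikhlin}
Let $D=\B^n$, $2\le p<\infty$ and $N=4n+15$. Suppose that $F$ is smooth on $\C\setminus\{0\}$ and that $|\nabla^jF(x)|\le|x|^{-j}$ for $0\le j\le N$. Put $m(z,w)=F(1-\ip zw)$. Then
\[
\|m\circ S\|_p\le C_{n,p}\|S\|_p
\]
for every Hilbert--Schmidt operator $S$ on $L^2(v_\nu)$.
\end{proposition}

\section{The \texorpdfstring{$\alpha$}{alpha}-Berezin transform as a multiplier}\label{sec:QHA}

Let $\alpha\in\N_0$. Since $h(z)^\alpha$ is a real polynomial in $z$ and $\bar z$, it is a finite sum $\sum_i\pm|q_i(z)|^2$ with holomorphic polynomials $q_i$. The finite-rank operator $\Phi_\alpha=(c_{\nu+\alpha}/c_\nu)\sum_i\pm\tens{q_i}{q_i}$ satisfies
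\begin{equation}\label{eq:Phi}
c_\nu B(\Phi_\alpha)=c_{\nu+\alpha}h^{\nu+\alpha}.
\end{equation}
This identity determines $\Phi_\alpha$ and shows that it is radial. We use the QHA definition of Su\'arez's transform from \cite{DDMO24,DDO26}.

\begin{definition}
The \textit{$\alpha$-Berezin transform} of a bounded operator $S$ is the convolution $S*\Phi_\alpha$, that is,
\[
\Ber_\alpha(S)(g\cdot0)=\Tr\big(S\pi(g)\Phi_\alpha\pi(g)^*\big).
\]
We put $Q_\alpha S=T_{\Ber_\alpha(S)}$.
\end{definition}

The QHA Young inequalities \cite[Appendix A]{DDMO24} give $\|\Ber_\alpha(S)\|_{L^p(\lambda)}\le C\|\Phi_\alpha\|_1\|S\|_p$ and $\|T_a\|_p\le C\|a\|_{L^p(\lambda)}$. So each $Q_\alpha$ is bounded on $\cS^p$ for $1\le p\le\infty$. By \eqref{eq:Phi} we have $\Ber_\alpha(T_a)=B_{\nu+\alpha}a$, and hence
\begin{equation}\label{eq:QT}
Q_\alpha T_a=T_{B_{\nu+\alpha}a},\qquad a\in L^p(D,\lambda).
\end{equation}

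\begin{lemma}\label{lem:reduction}
Let $1\le p\le\infty$. Then $Q_\alpha S\to S$ in $\cS^p$ for all $S\in\cS^p$ if and only if $\sup_\alpha\|Q_\alpha\|_{p\to p}<\infty$.
\end{lemma}

\begin{proof}
Necessity is the uniform boundedness principle. For $a\in C_c(D)$ we have $B_{\nu+\alpha}a\to a$ in $L^1(\lambda)$, so $Q_\alpha T_a\to T_a$ in $\cS^1$ by \eqref{eq:QT}. Sufficiency follows by density.
\end{proof}

\begin{lemma}\label{lem:U}
There is a $G$-equivariant unitary $U:L^2(D,\lambda)\to\cS^2$ such that the operators $\tOp(m):=U\Op(m)U^*$ satisfy
\[
\tOp(m)T_a=T_{\Op(m)a},\qquad a\in L^2(D,\lambda).
\]
In particular $Q_\alpha=\tOp(b_{\nu+\alpha})$ on $\cS^2$. Moreover $\|Q_\alpha\|_{2\to2}\le1$, and $\|Q_\alpha\|_{p\to p}=\|Q_\alpha\|_{p'\to p'}$ for conjugate exponents $p$ and $p'$.
\end{lemma}

\begin{proof}
The equivariant map $T:a\mapsto T_a$ from $L^2$ to $\cS^2$ has adjoint $c_\nu B$, so its range is dense. It is injective because $T^*T=c_\nu\Op(b_\nu)$ and $b_\nu>0$. Let $U$ be the unitary in the polar decomposition $T=U\Op(\sqrt{c_\nu b_\nu})$. The displayed identity holds because multipliers commute, and \eqref{eq:QT} then identifies $Q_\alpha$. Thus $Q_\alpha$ is a self-adjoint contraction on $\cS^2$. The last assertion follows by duality.
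\end{proof}

\section{Uniform bounds on the unit ball}\label{sec:ball}

In this section $D=\B^n$. Constants may depend on $n$, $\nu$ and $p$. Since $\operatorname{Re}h(z,w)>0$, complex powers of $h(z,w)$ are defined by the principal branch.

\subsection{The operators \texorpdfstring{$W_t$}{Wt}}
Put $\Gamma_\xi(s)=\Gamma(s-\frac n2+i\xi)\Gamma(s-\frac n2-i\xi)$, so that
\[
b_s(\xi)=\frac{\Gamma_\xi(s)}{\Gamma(s)\Gamma(s-n)} .
\]
For $t\in\R$ define
\[
w_t(\xi)=\frac{\Gamma_\xi(\nu+it)}{\Gamma_\xi(\nu)},\qquad W_t=\tOp(w_t).
\]
By Stirling's formula $|w_t(\xi)|\to1$ as $|\xi|\to\infty$, so $W_t$ is bounded on $\cS^2$. These operators are useful because they act on kernels by an explicit formula.

\begin{lemma}\label{lem:kernel}
Let $S\in\cS^2$ and $s=\nu+it$. Then
\begin{equation}\label{eq:kernel}
W_tS(z,w)=\frac{\Gamma(s)^2}{\Gamma(\nu)^2}\iint\frac{h(z,w)^{it}\,h(w',z')^{it}}{h(z,z')^s\,h(w',w)^s}\,S(z',w')\,dv_\nu(z')\,dv_\nu(w').
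\end{equation}
\end{lemma}

\begin{proof}
For fixed $z$ and $w$, both sides are continuous in $S\in\cS^2$. So we may take $S=T_a$ with $a\in C_c(D)$. Then
\[
S(z',w')=\int a(x)K_x(z')\overline{K_x(w')}\,dv_\nu(x).
\]
The fraction under the integral in \eqref{eq:kernel} is bounded, antiholomorphic in $z'$ and holomorphic in $w'$. By the reproducing formula, the right side of \eqref{eq:kernel} equals
\[
\frac{\Gamma(s)^2}{\Gamma(\nu)^2}\,c_\nu\,h(z,w)^{it}\int\frac{a(x)h(x)^s}{h(z,x)^sh(x,w)^s}\,d\lambda(x).
\]
Setting $w=z$ and multiplying by $h(z)^\nu$, we obtain
\[
\frac{\Gamma(s)^2c_\nu}{\Gamma(\nu)^2c_s}B_sa=\frac{\Gamma(s)\Gamma(s-n)}{\Gamma(\nu)\Gamma(\nu-n)}B_sa=\Op(b_\nu w_t)a .
\]
This is $B(W_tT_a)$ by Lemma~\ref{lem:U}. Both sides of \eqref{eq:kernel} are holomorphic in $(z,\bar w)$ and they agree on the diagonal, so they are equal.
\end{proof}

\subsection{Growth of \texorpdfstring{$W_t$}{Wt}}
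Each of the four powers of $h$ in \eqref{eq:kernel} can contribute a factor $e^{\pi|t|/2}$, while $\Gamma(s)^2$ compensates for only two of them. The next lemma, a form of the bound for Cartan's angular invariant, shows that the four powers cannot all be large at once. Write $\theta(z,w)=\arg h(z,w)\in(-\frac\pi2,\frac\pi2)$, and note that $\theta(w,z)=-\theta(z,w)$.

\begin{lemma}\label{lem:cartan}
For all $z,w,z',w'\in\B^n$,
\[
|\theta(z,w)+\theta(w,w')+\theta(w',z')+\theta(z',z)|<\pi .
\]
\end{lemma}

\begin{proof}
Let $\tau_x$ be the involution of $\B^n$ exchanging $0$ and $x$. The identity
\[
h(\tau_xy,\tau_xz)=\frac{h(x)h(y,z)}{h(y,x)h(x,z)}
\]
shows that $\theta(x,y)+\theta(y,z)+\theta(z,x)$ and $\theta(\tau_xy,\tau_xz)$ agree modulo $2\pi$. Both are continuous and vanish at $x=y=z=0$, so they are equal. Hence the sum of $\theta$ around a triangle has modulus less than $\pi/2$. Now add the triangles $(z,w,w')$ and $(w',z',z)$.
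\end{proof}

\begin{proposition}\label{prop:W}
Let $2\le p<\infty$ and $S\in\cS^2$. Then
\begin{enumerate}
\item $\|W_tS\|_p\le Ce^{|t|}\|S\|_p$ for all $t\in\R$.
\item $\|S\|_p\le C\|W_tS\|_p$ for $|t|\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose finitely many smooth functions $0\le\chi_j\le1$ whose sum is $1$ on $[-\frac\pi2,\frac\pi2]$, with $\chi_j$ supported in a closed interval $I_j\subset(-\pi,\pi)$ of length $1/5$. Put $s=\nu+it$ and $E_j=\max_{\vartheta\in I_j}e^{-t\vartheta}$. Define
\[
m_j(z,w)=\chi_j(\theta(z,w))\,h(z,w)^{it},\qquad\check m_j(z,w)=m_j(w,z).
\]
Apply Proposition~\ref{prop:mikhlin} to $F(x)=\chi_j(\arg x)x^{it}$ and to $F(\bar x)$. It shows that $m_j$ and $\check m_j$ are Schur multipliers for the $p$-norm, of norm at most $C(1+|t|)^NE_j$.

Let $R_j$ be the integral operator on $L^2(v_\nu)$ with kernel $\chi_j(\theta(w,z))h(z,w)^{-s}$. This kernel has modulus at most $E_j|h(z,w)|^{-\nu}$. The kernel $|h(z,w)|^{-\nu}$ defines a bounded operator on $L^2(v_\nu)$ by \cite[Theorem 2.10]{Z05}, so $\|R_j\|\le CE_j$.

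By Lemma~\ref{lem:kernel},
\[
W_tS=\frac{\Gamma(s)^2}{\Gamma(\nu)^2}\sum_{j,k,l,q}m_j\circ\big(R_k\,(\check m_l\circ S)\,R_q\big).
\]
The kernel of the term with index $(j,k,l,q)$ is an integral whose integrand contains the factor
\[
\chi_j(\theta(z,w))\,\chi_q(\theta(w,w'))\,\chi_l(\theta(w',z'))\,\chi_k(\theta(z',z)).
\]
By Lemma~\ref{lem:cartan}, the term is zero unless $I_j+I_k+I_l+I_q$ meets $(-\pi,\pi)$. In that case $E_jE_kE_lE_q\le e^{(\pi+4/5)|t|}$. Since $|\Gamma(s)|^2\le C(1+|t|)^{2\nu-1}e^{-\pi|t|}$, we get
\[
\|W_tS\|_p\le C(1+|t|)^{2N+2\nu}e^{4|t|/5}\|S\|_p\le C'e^{|t|}\|S\|_p .
\]

(2) On $\cS^2$ define $\cM_tS=h(z,w)^{it}\circ S$ and $\cN_tS=P\big(h(w,z)^{it}\circ S\big)P$. The map $\cM_t$ preserves $\cS^2$, because its symbol is bounded and holomorphic in $(z,\bar w)$. Its inverse is $\cM_{-t}$. Since $\Tr((\cN_tS)S')=\Tr(S\,\cM_tS')$, the inverse of $\cN_t$ is $\cN_{-t}$. By Proposition~\ref{prop:mikhlin}, all these maps are bounded for the $p$-norm, uniformly in $|t|\le1$.

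Let $R=\sum_jR_j$ be the operator with kernel $h(z,w)^{-s}$. Then $R=PRP$, and $R$ acts on homogeneous polynomials of degree $k$ by the scalar $(s)_k/(\nu)_k$, whose modulus is at least $1$. So $R$ has a contractive inverse on $\cA$. Formula \eqref{eq:kernel} reads
\[
W_tS=\Gamma(s)^2\,\Gamma(\nu)^{-2}\,\cM_t\big(R(\cN_tS)R\big),
\]
and (2) follows by inverting each factor.
\end{proof}

\subsection{A singular integral formula}
We use the fact that the Hilbert transform is bounded on $L^2(\R;\cS^p)$ for $1<p<\infty$ \cite{B86}. Consequently, the indicator functions of intervals are uniformly bounded Fourier multipliers on this space.

\begin{theorem}\label{theo:ball}
If $D=\B^n$ and $1<p<\infty$, then $\sup_\alpha\|Q_\alpha\|_{p\to p}<\infty$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:U} and density, we may assume that $p\ge2$, $\alpha\ge1$ and $S\in\cS^2$. Put $\mu=\nu+\alpha$. Barnes' first lemma \cite[\S14.52]{WW27} states that
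\[
\frac1{2\pi i}\int\Gamma(a+s)\Gamma(b+s)\Gamma(c-s)\Gamma(d-s)\,ds=\frac{\Gamma(a+c)\Gamma(b+c)\Gamma(a+d)\Gamma(b+d)}{\Gamma(a+b+c+d)}
\]
along any vertical line on which the four arguments on the left have positive real part. Let $0<\varepsilon\le1$ and $|u|\le1$. Take the line $\operatorname{Re}s=\nu$ and the parameters $a,b=-\frac n2\pm i\xi$, $c=\mu$ and $d=\nu+\varepsilon+iu$. After division by $\Gamma(\alpha)\Gamma_\xi(\nu)$ we obtain
\begin{equation}\label{eq:barnes}
\frac1{2\pi}\int_\R\Gamma(\varepsilon+i(u-t))\frac{\Gamma(\alpha-it)}{\Gamma(\alpha)}\,w_t(\xi)\,dt
=\kappa_\varepsilon(u)\,\frac{\Gamma_\xi(\nu+\varepsilon+iu)}{\Gamma_\xi(\nu)}\,b_\mu(\xi),
\end{equation}
where
\[
\kappa_\varepsilon(u)=\frac{\Gamma(\mu)\Gamma(\mu-n)}{\Gamma(\mu-\nu)\,\Gamma(\mu+\nu-n+\varepsilon+iu)} .
\]
We have $|\kappa_0(u)|\ge\kappa_0(0)>0$, and $\kappa_0(0)\to1$ as $\mu\to\infty$. Hence $|\kappa_0(u)|$ is bounded below, independently of $\alpha$ and $u$.

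Define
\[
Y(t)=\frac{\Gamma(\alpha-it)}{\Gamma(\alpha)}W_tS,\qquad Z_\varepsilon(u)=\frac1{2\pi}\int_\R\Gamma(\varepsilon+i(u-t))\,Y(t)\,dt .
\]
By Proposition~\ref{prop:W}(1), $\|Y(t)\|_p\le Ce^{|t|}\|S\|_p$ with $C$ independent of $\alpha$. The same bound holds for the exponent $2$. It follows that $Y$ is continuous in $\cS^2$ and that the integral converges in $\cS^2$. So $Z_\varepsilon(u)$ is obtained by applying the multiplier \eqref{eq:barnes} to $S$. Since $b_\mu$ decays exponentially, this multiplier converges boundedly to $\kappa_0(u)w_ub_\mu$ as $\varepsilon\to0$. Thus
\begin{equation}\label{eq:limit}
Z_\varepsilon(u)\longrightarrow\kappa_0(u)\,W_uQ_\alpha S\quad\text{in }\cS^2,\text{ and therefore in }\cS^p .
\end{equation}

We claim that
\begin{equation}\label{eq:Z}
\int_{-1}^1\|Z_\varepsilon(u)\|_p^2\,du\le C\|S\|_p^2
\end{equation}
with $C$ independent of $\varepsilon$ and $\alpha$. Split the integral defining $Z_\varepsilon$ at $|t|=2$. For $|t|\ge2$, Stirling's formula gives $|\Gamma(\varepsilon+i(u-t))|\le Ce^{-3|t|/2}$. So this part has $p$-norm at most $C\|S\|_p$. For the other part, note that
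\[
\Gamma(\varepsilon+it)=\int_\R e^{itx}\exp(\varepsilon x-e^x)\,dx .
\]
Convolution with $\frac1{2\pi}\Gamma(\varepsilon+i\,\cdot)$ is therefore the Fourier multiplier with symbol $\exp(\varepsilon x-e^x)$. This symbol takes values in $[0,1]$ and its superlevel sets are intervals, so it is an average of indicator functions of intervals. The convolution is thus bounded on $L^2(\R;\cS^p)$, uniformly in $\varepsilon$. Applying it to $Y\one_{[-2,2]}$ proves \eqref{eq:Z}.

Finally, Proposition~\ref{prop:W}(2), \eqref{eq:limit}, \eqref{eq:Z} and Fatou's lemma give
\[
\|Q_\alpha S\|_p^2\le C\int_{-1}^1\|W_uQ_\alpha S\|_p^2\,du\le C'\|S\|_p^2 .\qedhere
\]
\end{proof}

\section{Scaling limits and divergence}\label{sec:div}

We return to a general domain $D$ of rank $r$, and test $Q_\alpha$ on operators $\tens{k_z}{k_w}$ with $z$ and $w$ far apart.

\subsection{A limiting Schur multiplier}
The restricted root system of $\fg$ is of type $C_r$ or $BC_r$, and its longest roots have multiplicity one. By \cite[Th\'eor\`eme 7.2]{BT65}, $\fg$ contains a split subalgebra whose roots are the non-multipliable restricted roots. This subalgebra is isomorphic to $\mathfrak{sp}(2r,\R)$ and contains the root spaces of the longest roots.

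Let $\omega$ be the symplectic form on $\R^{2r}$, and for $u\in\R^{2r}$ put $N_u=\omega(u,\cdot)u\in\mathfrak{sp}(2r,\R)$. On this subalgebra $\beta$ is a positive multiple of the trace form, so
\begin{equation}\label{eq:beta}
\beta(N_u,N_v)=-c_0\,\omega(u,v)^2
\end{equation}
with $c_0>0$. Fix $u_0$ such that $X_+=N_{u_0}$ is a long root vector, and complete it to the standard $\mathfrak{sl}_2$-triple $(X_+,H,X_-)$. The eigenvalues of $\operatorname{ad}H$ on $\fg$ belong to $\{0,\pm1,\pm2\}$, and the eigenspaces for $\pm2$ are $\R X_\pm$. With $a_\tau=\exp(\frac12(\log\tau)H)$, it follows that
\begin{equation}\label{eq:contract}
\lim_{\tau\to\infty}\tau^{-1}\Ad(a_\tau^{-1})X=\frac{\beta(X,X_+)}{\beta(X_-,X_+)}\,X_-,\qquad X\in\fg .
\end{equation}
The symplectic group is transitive on nonzero vectors. So for each $u\ne0$ we can choose $g_u\in G$ with $\Ad(g_u)X_+=N_u$. Define the unit vectors
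\[
f_u^\alpha=\pi(g_ua_\tau)\one,\qquad\text{where }\tau^2=\nu+\alpha .
\]

\begin{lemma}\label{lem:scaling}
There is a probability measure $\sigma$ on $(0,\infty)$ such that the following hold for $u,v\neq0$ as $\alpha\to\infty$, with $\phi(x)=\int e^{-yx^2}\,d\sigma(y)$.
\begin{enumerate}
\item If $\omega(u,v)\ne0$, then $\ip{f_u^\alpha}{f_v^\alpha}\to0$.
\item $\ip{Q_\alpha(\tens{f_u^\alpha}{f_v^\alpha})f_v^\alpha}{f_u^\alpha}\to\phi(\omega(u,v))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $g=(g_va_\tau)^{-1}g_ua_\tau$ we have $\beta(\Ad(g)X_+,X_+)=\tau^2\beta(N_u,N_v)$. Hence $\|\Ad(g)\|\to\infty$, and \eqref{eq:decay} applies.

(2) Let $\Omega=U\Delta U^*$, a self-adjoint operator on $\cS^2$ with $\Omega\le0$. Since $U$ is equivariant, $\Omega$ is the Casimir operator of the action of $G$ on $\cS^2$. Let $(X_i)$ and $(X^i)$ be bases of $\fg$ that are dual for $\beta$. For smooth vectors $f,f'$ of $\pi$,
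\[
\Omega(\tens f{f'})=2c\,\tens f{f'}+2\sum_i\tens{d\pi(X_i)f}{d\pi(X^i)f'},
\]
where $c$ is the Casimir eigenvalue of $\pi$. Consider the unitaries $V_\tau S=\pi(g_ua_\tau)S\pi(g_va_\tau)^*$ on $\cS^2$, and write $\pi(\exp tX_-)=e^{itA}$ with $A$ self-adjoint. By \eqref{eq:contract},
\[
\tau^{-1}\Ad(g_ua_\tau)^{-1}X_i\longrightarrow\frac{\beta(X_i,N_u)}{\beta(X_-,X_+)}X_-,
\]
and similarly for $v$. Summing over $i$ and using \eqref{eq:beta}, we find
\[
\tau^{-2}V_\tau^*\Omega V_\tau(\tens f{f'})\longrightarrow-c_1\,\omega(u,v)^2\,\tens{Af}{Af'},\qquad c_1=\frac{2c_0}{\beta(X_-,X_+)^2}>0 .
\]

The smooth vectors form a core for $A$, so these tensors span a core for $\tens AA$. Convergence on a core of the limit implies strong resolvent convergence, and hence strong convergence of bounded continuous functions of the operators \cite[Theorems 9.16 and 9.17]{We80}. Therefore
\[
V_\tau^*e^{\Omega/\tau^2}V_\tau\longrightarrow\exp\big(-c_1\omega(u,v)^2\,|\tens AA|\big)\quad\text{strongly}.
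\]
By Lemmas~\ref{lem:heat} and~\ref{lem:U}, $V_\tau^*Q_\alpha V_\tau$ has the same strong limit.

Now take the diagonal matrix coefficient at $\tens\one\one$. This gives (2), where $\sigma$ is the distribution of $c_1|y_1y_2|$ and $y_1,y_2$ are independent, each distributed by the spectral measure of $A$ at $\one$. By \eqref{eq:decay}, $\ip{e^{itA}\one}{\one}\to0$ as $|t|\to\infty$. So that spectral measure has no atom at $0$, and $\sigma$ is carried by $(0,\infty)$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $1\le p\le\infty$, and suppose that $L_p:=\liminf_{\alpha\to\infty}\|Q_\alpha\|_{p\to p}$ is finite. Then for all finite families $(u_i)$ and $(v_j)$ in $\R^{2r}$ and all matrices $M=(M_{ij})$,
\[
\big\|\big(\phi(u_i\cdot v_j)M_{ij}\big)\big\|_p\le L_p\|M\|_p .
\]
\end{proposition}

\begin{proof}
After a linear change of the $v_j$, we may replace $u_i\cdot v_j$ by $\omega(u_i,v_j)$. By continuity we may also assume that all the vectors are nonzero, that $\omega(u_i,u_{i'})\ne0$ for $i\ne i'$, and that $\omega(v_j,v_{j'})\ne0$ for $j\ne j'$.

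Let $J$ and $J'$ send the standard basis vectors to $f_{u_i}^\alpha$ and $f_{v_j}^\alpha$, respectively. By Lemma~\ref{lem:scaling}(1), $\|J\|$ and $\|J'\|$ tend to $1$. So the map
\[
\Psi(M)=J^*Q_\alpha(JMJ'^*)J'
\]
has norm at most $(1+o(1))\|Q_\alpha\|_{p\to p}$ for the $p$-norm. Average $\epsilon\,\Psi(\epsilon M\epsilon')\,\epsilon'$ over all diagonal matrices $\epsilon,\epsilon'$ with entries $\pm1$. The result is the matrix with entries
\[
\ip{Q_\alpha(\tens{f_{u_i}^\alpha}{f_{v_j}^\alpha})f_{v_j}^\alpha}{f_{u_i}^\alpha}\,M_{ij}.
\]
Now let $\alpha\to\infty$ and use Lemma~\ref{lem:scaling}(2).
\end{proof}

\subsection{The endpoints}

\begin{corollary}\label{coro:endpoints}
For every $D$ and $p\in\{1,\infty\}$, we have $\|Q_\alpha\|_{p\to p}\to\infty$.
\end{corollary}

\begin{proof}
Suppose that $L_p<\infty$. Fix a unit vector $e$, and take $u_i=R^ie$ and $v_j=R^{-j-1/2}e$. Since $\phi(0)=1$ and $\phi(\infty)=0$, the number $\phi(u_i\cdot v_j)$ tends to $1$ for $i\le j$ and to $0$ for $i>j$ as $R\to\infty$. By Proposition~\ref{prop:transfer}, triangular truncation of $k\times k$ matrices has norm at most $L_p$. But for $p=1,\infty$ this norm grows like $\log k$ \cite{KP70}.
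\end{proof}

\subsection{Domains of higher rank}
We recall the Besicovitch construction in the form given in \cite[Chapter X, \S1]{St93}. For each $\eta>0$ there are finitely many rectangles $\Theta_j\subset\R^2$, with long side of length $1$ parallel to a unit vector $e_j$, such that
\[
\sum_j|\Theta_j|=1,\qquad\Big|\bigcup_j\Theta_j\Big|<\eta,
\]
and the translates $\Theta_j+2e_j$ are pairwise disjoint.

\begin{theorem}\label{theo:rank}
If $r\ge2$ and $p\ne2$, then $\|Q_\alpha\|_{p\to p}\to\infty$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:U} and Corollary~\ref{coro:endpoints}, we may assume that $2<p<\infty$. Suppose that $L_p<\infty$. The function $\phi$ is a mixture of Gaussians. It is therefore the Fourier transform of a probability density $\psi$ that is positive, even, and decreasing on $(0,\infty)$.

Fix $\eta$ and the rectangles above. Choose $\ell$ so large that all the rectangles and their translates lie in a single fundamental square of $\mathbb T=\R^2/\ell\Z^2$. On $\mathbb T$ consider the directional averages
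\[
A_jf(x)=\int_\R f(x-te_j)\psi(t)\,dt .
\]
Then $\widehat{A_jf}(\xi)=\phi(e_j\cdot\xi)\hat f(\xi)$ for $\xi\in\Lambda=(2\pi/\ell)\Z^2$. We claim that
\begin{equation}\label{eq:square}
\Big\|\Big(\sum_j|A_jf_j|^2\Big)^{1/2}\Big\|_{L^p(\mathbb T)}\le L_p\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{L^p(\mathbb T)} .
\end{equation}

It suffices to prove this for trigonometric polynomials, and we use the transference argument of \cite{NR11}. Let $\Lambda_k=\Lambda\cap[-k,k]^2$. Let $M$ be the matrix with rows indexed by $\xi\in\Lambda_k$, columns indexed by pairs $(\xi',j)$ with $\xi'\in\Lambda$, and entries $\hat f_j(\xi-\xi')$. It has finitely many nonzero columns, and $MM^*$ is the truncated Toeplitz matrix with symbol $\sum_j|f_j|^2$. By Szeg\H{o}'s limit theorem,
\[
\lim_{k\to\infty}\frac{\|M\|_p^p}{|\Lambda_k|}=\frac1{\ell^2}\int_{\mathbb T}\Big(\sum_j|f_j|^2\Big)^{p/2}.
\]
Since $r\ge2$, we may regard $\R^3$ as a subspace of $\R^{2r}$. Take
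\[
u_\xi=(\xi,1),\qquad v_{\xi',j}=(e_j,-e_j\cdot\xi'),
\]
so that $u_\xi\cdot v_{\xi',j}=e_j\cdot(\xi-\xi')$. The multiplier of Proposition~\ref{prop:transfer} then sends $M$ to the matrix built in the same way from the functions $A_jf_j$. Letting $k\to\infty$ proves \eqref{eq:square}.

Apply \eqref{eq:square} to the indicator functions $f_j$ of the disjoint sets $\Theta_j+2e_j$. The right side equals $L_p$. For $x\in\Theta_j$, the point $x+te_j$ lies in $\Theta_j+2e_j$ for all $t$ in a subinterval of $[1,3]$ of length $1$. So $A_jf_j\ge\psi(3)$ on $\Theta_j$. By H\"older's inequality,
\[
\psi(3)^2\le\int_{\bigcup_j\Theta_j}\sum_j|A_jf_j|^2\le\eta^{1-2/p}L_p^2 .
\]
This is false for small $\eta$.
\end{proof}

\section{Approximation by Toeplitz operators}\label{sec:main}

We can now state and prove the main result.

\begin{theorem}\label{theo:main}
Let $D$ be an irreducible bounded symmetric domain, let $\nu>\gamma-1$ and let $1\le p\le\infty$. The following statements are equivalent:
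\begin{enumerate}
\item $T_{\Ber_\alpha(S)}\to S$ in $\cS^p$ for every $S\in\cS^p(\cA)$.
\item There is a constant $C$ such that $\|T_{\Ber_\alpha(S)}\|_p\le C\|S\|_p$ for all $S\in\cS^p(\cA)$ and all $\alpha\in\N_0$.
\item Either $p=2$, or $D$ is a ball and $1<p<\infty$.
\end{enumerate}
If they fail, then for every sequence $\alpha_k\to\infty$ there is a dense $G_\delta$ set of operators $S\in\cS^p$ with $\sup_k\|T_{\Ber_{\alpha_k}(S)}\|_p=\infty$.
\end{theorem}

\begin{proof}
The equivalence of (1) and (2) is Lemma~\ref{lem:reduction}. Lemma~\ref{lem:U} and Theorem~\ref{theo:ball} show that (3) implies (2). If (3) fails, then $\|Q_\alpha\|_{p\to p}\to\infty$ by Corollary~\ref{coro:endpoints} and Theorem~\ref{theo:rank}. So (2) fails, and the last assertion follows from the Banach--Steinhaus theorem.
\end{proof}

Compact operators are norm limits of Toeplitz operators with bounded symbols. The case $p=\infty$ therefore extends the counterexample of \cite{MO26}.

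\begin{corollary}
Su\'arez's conjecture fails on every space $\cA$ over every irreducible bounded symmetric domain.
\end{corollary}

On the ball we also obtain a test for membership in $\cS^p$.

\begin{corollary}
Let $D=\B^n$ and $1<p<\infty$. A bounded operator $S$ on $\cA$ belongs to $\cS^p$ if and only if $\sup_\alpha\|T_{\Ber_\alpha(S)}\|_p<\infty$, and this supremum is an equivalent norm on $\cS^p$.
\end{corollary}

\begin{proof}
One inequality is Theorem~\ref{theo:ball}. For the other, note that $B(Q_\alpha S)(z)=B_{\nu+\alpha}(B(S))(z)$. This holds for $S=T_a$ with $a\in C_c(D)$ by \eqref{eq:QT}, and both sides are weak-$*$ continuous in $S$. Hence $B(Q_\alpha S)\to B(S)$ pointwise. If the supremum is finite, then $(Q_\alpha S)$ has a weak cluster point in $\cS^p$, whose norm is at most the supremum. Its Berezin transform is $B(S)$, so it equals $S$.
\end{proof}

\subsection{Discussion}
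The proof of Theorem~\ref{theo:ball} uses only the identity $Q_\alpha=\tOp(b_{\nu+\alpha})$. It therefore covers the transforms with real parameter $\alpha\ge1$ introduced in \cite{DDMO24}. Similarly, Section~\ref{sec:div} applies to the heat operators $e^{t\Omega}$ as $t\to0$, so the divergence in higher rank is not special to Su\'arez's kernels. We do not know whether some other radial approximate identity converges in $\cS^p$ in higher rank when $p$ is close to $2$.

\appendix

\section{Schur multipliers on the unit ball}\label{sec:schur}

This appendix proves Proposition~\ref{prop:mikhlin}.

\subsection{Martingale transforms}
Let $X$ be a finite set. Let $\cP_0,\dots,\cP_L$ be successively finer partitions of $X$, with $\cP_L$ consisting of singletons. For a matrix $S$ indexed by $X\times X$, let $\E_kS$ be its block diagonal part with respect to $\cP_k$. Put $d_k=\E_k-\E_{k+1}$ for $0\le k<L$, and $d_k=0$ otherwise. Functions on $X$ are identified with diagonal matrices.

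The maps $\E_k$ are nested trace-preserving conditional expectations, so two standard inequalities apply, with constants depending only on $p$. The first is the Burkholder--Gundy inequality of Pisier and Xu \cite{PX97}: for $2\le p<\infty$,
\begin{equation}\label{eq:BG}
\Big\|\sum_kd_kS\Big\|_p^2\asymp\Big\|\sum_k(d_kS)^*d_kS\Big\|_{p/2}+\Big\|\sum_kd_kS\,(d_kS)^*\Big\|_{p/2}.
\end{equation}
The left side is at most $4\|S\|_p^2$. The second is Junge's dual Doob inequality \cite{J02}: for $1\le p<\infty$ and positive matrices $Y_k$,
\begin{equation}\label{eq:doob}
\Big\|\sum_k\E_kY_k\Big\|_p\le C_p\Big\|\sum_kY_k\Big\|_p .
\end{equation}

Call a sequence $a=(a_k)$ of functions on $X$ \textit{admissible} if $|a_k|\le1$, and $|a_k(x)-a_k(y)|\le2^{-j}$ whenever $j\ge0$ and $x,y$ lie in the same cell of $\cP_{k+j}$. Put
\[
\cL_aS=\sum_ka_k\,d_kS,\qquad\cR_aS=\sum_k(d_kS)\,a_k .
\]

\begin{lemma}\label{lem:martingale}
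For $2\le p<\infty$ there is a constant $C(p)$, depending only on $p$, such that $\cL_a$ and $\cR_a$ have norm at most $C(p)$ for the $p$-norm whenever $a$ is admissible.
\end{lemma}

\begin{proof}
The statements for $\cL_a$ and $\cR_a$ are equivalent by taking adjoints, and they are clear for $p=2$. By interpolation it suffices to pass from $p$ to $2p$.

If $a$ is real and admissible, then $a_k=u_k+\bar u_k$, where $u_k=\exp(i\arccos(a_k/2))$ is admissible. So we need only treat admissible sequences $u$ with $|u_k|=1$. Put $Y_k=d_kS\,(d_kS)^*$. Since $d_k\cL_uS=u_kd_kS$, the first square function in \eqref{eq:BG} is the same for $\cL_uS$ as for $S$. It therefore suffices to prove
\begin{equation}\label{eq:row}
\Big\|\sum_k(u_kY_ku_k^*-Y_k)\Big\|_p\le C\Big\|\sum_kY_k\Big\|_p .
\end{equation}

The matrix $u_kY_ku_k^*-Y_k$ is block diagonal for $\cP_k$ and has zero diagonal. Hence it equals
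\[
\sum_{j\ge0}\Big(\big(u_k(x)-u_k(y)\big)\overline{u_k(y)}\Big)\circ d_{k+j}Y_k .
\]
Fix $j$. On each cell of $\cP_{k+j}$, let $v_k$ be constant and equal to one of the values of $u_k$ on that cell. The sequences
\[
a_{k+j}=2^j(u_k-v_k),\qquad b_{k+j}=\bar u_k,
\]
extended by zero, are admissible. On the support of $d_{k+j}Y_k$ we have $u_k(x)-u_k(y)=2^{-j}(a_{k+j}(x)-a_{k+j}(y))$. So the sum over $k$ of the terms with index $j$ is
\[
2^{-j}(\cL_a-\cR_a)\cR_b\Big(\sum_kd_{k+j}Y_k\Big).
\]
By the induction hypothesis and \eqref{eq:doob}, its $p$-norm is at most $2^{2-j}C(p)^2C_p\|\sum_kY_k\|_p$. Summing over $j$ proves \eqref{eq:row}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mikhlin}}
In this proof constants depend only on $n$ and $p$.

\medskip\noindent\textit{Step 1: reduction to the sphere.}
The Schur multiplier norm of a continuous symbol is at most the supremum of the norms of its restrictions to finite sets \cite[Theorem 1.19]{LS11}. Let $\mathbb S$ be the unit sphere of $\C^{n+2}$. Send a row index $z$ to $(z,\sqrt{1-|z|^2},0)$ and a column index $w$ to $(w,0,\sqrt{1-|w|^2})$. This preserves $\ip zw$. So it suffices to bound the multiplier $F(1-\ip xy)$, set equal to $0$ on the diagonal, on an arbitrary finite set $X\subset\mathbb S$.

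The function $\delta(x,y)=|1-\ip xy|^{1/2}$ is a doubling metric on $\mathbb S$ \cite[Section 5.1]{R80}, and $|x-y|\le\sqrt2\,\delta(x,y)$. Below, balls and diameters refer to $\delta$.

\medskip\noindent\textit{Step 2: decomposition.}
With a smooth dyadic partition of unity, write $F=\sum_\varrho F_\varrho$ on $\{0<|x|\le2\}$. Here $\varrho$ runs over $2,1,\frac12,\dots$, and $F_\varrho$ is supported where $\varrho/2\le|x|^{1/2}\le2\varrho$. The functions $F_\varrho(\varrho^2\,\cdot)$ are uniformly bounded in $C^N$.

For each $\varrho$ choose a maximal $\varrho$-separated subset of $\mathbb S$. Choose a partition of unity $(\chi_{\varrho,\zeta})$ indexed by its points $\zeta$, such that $\chi_{\varrho,\zeta}$ is $C/\varrho$-Lipschitz and vanishes outside the ball of radius $2\varrho$ about $\zeta$. By the doubling property, this set of centers is a union of boundedly many $20\varrho$-separated sets. We also split the scales into five geometric progressions of ratio $1/32$. It then suffices to treat a symbol $\sum_{k\geq0}m_k$, where
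\[
m_k(x,y)=\sum_{\zeta\in Z_k}\chi_{\varrho_k,\zeta}(x)\,F_{\varrho_k}(1-\ip xy),\qquad\varrho_k=32^{-k}\varrho_0,
\]
and $Z_k$ is $20\varrho_k$-separated.

\medskip\noindent\textit{Step 3: the partitions.}
Choose $L$ so that $m_k=0$ on $X\times X$ for $k\ge L$, and let $\cP_L$ consist of singletons. We construct $\cP_k$ by downward induction, with cells of diameter at most $10\varrho_k$.

For each $\zeta\in Z_k$, merge into a single cell $X_{k,\zeta}$ all cells of $\cP_{k+1}$ that meet the ball of radius $4\varrho_k$ about $\zeta$. Leave the other cells unchanged. The cells of $\cP_{k+1}$ have diameter less than $\varrho_k/3$. So none of them meets two of these balls, and $X_{k,\zeta}$ lies within distance $5\varrho_k$ of $\zeta$. This completes the induction.

If $m_k(x,y)\ne0$, then $x$ and $y$ lie in a common cell $X_{k,\zeta}$. They lie in different cells of $\cP_{k+1}$, because $\delta(x,y)\ge\varrho_k/2$. Hence $m_k\circ S=m_k\circ d_kS$.

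\medskip\noindent\textit{Step 4: separation of variables.}
Write $\varrho=\varrho_k$. On $X_{k,\zeta}$ introduce the coordinates
\[
\Xi(x)=(x^0,x')=\Big(\frac{1-\ip x\zeta}{\varrho^2},\ \frac{x-\ip x\zeta\zeta}{\varrho}\Big)\in\C\times\C^{n+2}.
\]
They are bounded by an absolute constant. They also satisfy $|\Xi(x)-\Xi(y)|\le C\delta(x,y)/\varrho$. For the second coordinate this is immediate, and for the first it follows from
\[
|\ip{x-y}\zeta|\le|\ip{x-y}y|+|x-y|\,|\zeta-y|\le\delta(x,y)^2+2\delta(x,y)\delta(y,\zeta).
\]
Moreover,
\[
1-\ip xy=\varrho^2\big(x^0+\overline{y^0}-\varrho^2x^0\overline{y^0}-\ip{x'}{y'}\big).
\]
So $F_\varrho(1-\ip xy)$ is a function of $(\Xi(x),\Xi(y))\in\R^{4n+12}$ that does not depend on $\zeta$. On bounded sets its $C^N$ norm is bounded uniformly in $k$. Multiply it by a fixed cutoff function and expand it in a Fourier series on a fixed cube. For $x,y\in X_{k,\zeta}$ this gives
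\[
F_\varrho(1-\ip xy)=\sum_{\xi,\xi'}c_k(\xi,\xi')\,e^{i\xi\cdot\Xi(x)}e^{i\xi'\cdot\Xi(y)},\qquad|c_k(\xi,\xi')|\le C(1+|\xi|+|\xi'|)^{-N},
\]
where $(\xi,\xi')$ runs over a fixed lattice in $\R^{4n+12}$.

Fix $(\xi,\xi')$ and put $R=1+|\xi|+|\xi'|$. On each $X_{k,\zeta}$ define
\[
a_k=c_k(\xi,\xi')\,\chi_{\varrho_k,\zeta}\,e^{i\xi\cdot\Xi},\qquad b_k=e^{i\xi'\cdot\Xi},
\]
and let both functions vanish on the other cells of $\cP_k$. A cell of $\cP_{k+j}$ is contained in a cell of $\cP_k$ and has diameter at most $10\cdot32^{-j}\varrho_k$. By the Lipschitz bounds, the sequences $R^{N-1}a/C$ and $b/(CR)$ are admissible for a suitable $C$.

The multiplier $\sum_km_k$ is the sum over $(\xi,\xi')$ of the maps $\cL_a\cR_b$. By Lemma~\ref{lem:martingale}, its norm is at most $C\sum_{\xi,\xi'}R^{2-N}$. This is finite because $N-2>4n+12$. \qed

\section{Table of notation}\label{sec:table}

\begin{center}
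\begin{tabular}{|c|p{4.5in}|}
\hline
Notation & Description\\ \hline
$r,\ \gamma,\ h$ & Rank, genus and Jordan triple determinant of $D$.\\ \hline
$\cA,\ \pi$ & Weighted Bergman space and the discrete series representation on it.\\ \hline
$\cS^p$ & Schatten class of $\cA$; compact operators if $p=\infty$.\\ \hline
$B_s,\ b_s$ & Berezin transform of functions and its symbol; see \eqref{eq:UU}.\\ \hline
$\Ber_\alpha,\ Q_\alpha$ & The $\alpha$-Berezin transform and the map $S\mapsto T_{\Ber_\alpha(S)}$.\\ \hline
$\Op(m),\ \tOp(m)$ & Multipliers on $L^2(D,\lambda)$ and on $\cS^2$; see Lemma~\ref{lem:U}.\\ \hline
$m\circ S$ & Schur product of a symbol with an operator.\\ \hline
$W_t$ & The multiplier with symbol $w_t$; see Lemma~\ref{lem:kernel}.\\ \hline
$\phi$ & Scaling limit of $Q_\alpha$; see Lemma~\ref{lem:scaling}.\\ \hline
\end{tabular}
\end{center}

\end{document}
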